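\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\begin{document}
\title[Order dimension of projective planes]{On the order dimension of\\ finite projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uredi and Kahn proved in 1988 that a projective plane of order~$q$ has order dimension at least $q/\ln q$. We show that this cannot be improved to a linear bound. If $q=p^k$ and $k$ has $\Omega(k)$ prime factors, counted with multiplicity, then $\PG(2,q)$ has dimension $O(q/(\Omega(k)+1))$. In particular, infinitely many planes have dimension $O(q/\log\log q)$.

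We also show that the fractional dimension of $\PG(2,q)$ is $\Theta(q/\log q)$ for all prime powers~$q$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
The points and lines of a projective plane are partially ordered by incidence. F\"uredi and Kahn~\cite{FK} proved that for a plane of order~$q$, this partial order has dimension at least $q/\ln q$. An elementary argument gives the upper bound $2q+2$. These two bounds leave open the following.

\begin{ques}\label{ques:main}
Is the dimension of a projective plane linear in its order? That is, is there a constant $c>0$ such that every projective plane of order~$q$ has dimension at least~$cq$?
\end{ques}

\noindent
F\"uredi and Kahn were studying the least size $f(d)$ of a lattice of dimension~$d$. They deduced from their bound that $f(d)=O(d^2\log^2d)$, and they conjectured that $f(d)=\Theta(d^2)$. A positive answer to Question~\ref{ques:main} would give the upper half of that conjecture. Their lower bound was recently extended to projective spaces by Hodor, Micek and Trotter~\cite{HMT}, again with a logarithm in the denominator. As far as we know, neither bound for planes has been improved by more than a constant factor.

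We answer Question~\ref{ques:main} in the negative. Let us first fix the terminology.

\begin{defn}[Dushnik, Miller~\cite{DM}]
The \emph{dimension} $\dim(Q)$ of a finite partial order~$Q$ is the least number of linear extensions of~$Q$ whose intersection is~$Q$.
\end{defn}

\noindent
A linear extension \emph{reverses} an ordered pair $(u,v)$ of incomparable elements if it puts $v$ below~$u$. Thus, unless $Q$ is a chain, $\dim(Q)$ is the least number of linear extensions which between them reverse all such pairs. This covering problem has a linear relaxation.

\begin{defn}[Brightwell, Scheinerman~\cite{BS}]
Suppose $Q$ is not a chain. The \emph{fractional dimension} $\dim^*(Q)$ is the least total weight of a nonnegative weighting of the linear extensions of~$Q$ in which, for each ordered incomparable pair, the extensions reversing it have total weight at least~$1$.
\end{defn}

\noindent
Clearly $\dim^*(Q)\le\dim(Q)$.

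\begin{defn}
We identify a projective plane with the partial order on its points and lines in which $P<\ell$ if and only if the point~$P$ lies on the line~$\ell$. An \emph{antiflag} is a point--line pair $(P,\ell)$ with $P$ not on~$\ell$. The plane over the field with $q$ elements is denoted by $\PG(2,q)$.
\end{defn}

\noindent
Write $\Omega(k)$ for the number of prime factors of~$k$, counted with multiplicity. Our main result, Theorem~\ref{thm:main}, is that
\[
\dim(\PG(2,q))=O\Bigl(\frac{q}{\Omega(k)+1}\Bigr)\qquad(q=p^k,\ p\text{ prime}),
\]
with an absolute implied constant. We also prove, in Theorem~\ref{thm:frac}, that the fractional dimension of $\PG(2,q)$ has exactly the order of the F\"uredi--Kahn lower bound. We do not determine the order of growth of the dimension itself, and for prime~$q$ we do not improve the linear upper bound.

Section~\ref{sec:gen} collects elementary facts valid in every plane. The main theorem is proved in Section~\ref{sec:main}, fractional dimension is treated in Section~\ref{sec:frac}, and Section~\ref{sec:ex} contains some special cases and consequences.

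\section{The dimension of arbitrary projective planes}\label{sec:gen}

\noindent
Throughout this section, $\Pi$ is a projective plane of order~$q$. The following bound is not new. We include its proof because the three lemmas leading to it are used later.

\begin{prop}\label{prop:linear}
$\dim(\Pi)\le 2q+2$.
\end{prop}

\noindent
The first lemma shows that, for both dimension and fractional dimension, only antiflags need to be reversed.

\begin{lem}\label{lem:anti}
For every ordered incomparable pair $(u,v)$ in~$\Pi$, there is an antiflag such that every linear extension reversing it also reverses $(u,v)$.
\end{lem}

\begin{proof}
It suffices to find an antiflag $(P,\ell)$ with $P\le u$ and $v\le\ell$. Choose a point $P\le u$ with $P\not\le v$. If $v$ is a line, let $\ell=v$. If $v$ is a point, let $\ell$ be any line through~$v$ which misses~$P$.
\end{proof}

\noindent
All our linear extensions will come from the next lemma. We call $\rho$ the \emph{level} and $\varphi$ the \emph{label}.

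\begin{lem}\label{lem:stair}
Let $A$ be a set of points and $B$ a set of lines. Let $\rho$ and $\varphi$ be functions on $A\cup B$, with $\rho$ real-valued. Suppose that whenever $P\in A$ lies on $\ell\in B$, either $\rho(P)>\rho(\ell)$, or $\rho(P)=\rho(\ell)$ and $\varphi(P)=\varphi(\ell)$. Then there are two linear extensions of~$\Pi$ such that for all $(P,\ell)\in A\times B$:
\begin{enumerate}
\item if $\rho(P)<\rho(\ell)$, then both of them reverse $(P,\ell)$;
\item if $\rho(P)=\rho(\ell)$ and $\varphi(P)\ne\varphi(\ell)$, then one of them reverses $(P,\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a linear order on the range of~$\varphi$. From the bottom up, list the points outside~$A$, then the elements of $A\cup B$, and then the lines outside~$B$. Sort $A\cup B$ by decreasing level, and elements of equal level by increasing label. Among elements of equal level and label, put points before lines. By the hypothesis, each point precedes all lines through it, so this is a linear extension. The second extension is defined in the same way from the opposite order on the labels. Both conclusions are now immediate.
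\end{proof}

\begin{lem}\label{lem:pencil}
Two linear extensions suffice to reverse all antiflags whose point lies on a given line. The same holds for all antiflags whose line passes through a given point.
\end{lem}

\begin{proof}
Given a line~$\ell_0$, let $A$ be its set of points and $B$ the set of all other lines. Apply Lemma~\ref{lem:stair} with $\rho$ constant, $\varphi(P)=P$, and $\varphi(\ell)$ the point where $\ell$ meets~$\ell_0$. The second statement is dual.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
The $q+1$ lines through a fixed point cover all points. Apply Lemma~\ref{lem:pencil} to each of them, and then use Lemma~\ref{lem:anti}.
\end{proof}

\section{The dimension of planes over fields with many subfields}\label{sec:main}

\noindent
We now come to the result that answers Question~\ref{ques:main}.

\begin{thm}\label{thm:main}
Let $p$ be a prime, $k\ge1$, and $q=p^k$. Then
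\[
\dim(\PG(2,q))\le\frac{2^{18}\,q}{\Omega(k)+1}.
\]
\end{thm}

\noindent
Let $F$ be the field of order~$q$. Write $(x,y)$ for a point of the affine plane~$F^2$ and $[a,b]$ for the line $y=ax+b$. For such a point and line, put
\[
\delta=ax+b-y.
\]
They form an antiflag exactly when $\delta\ne0$, and we then speak of an \emph{affine antiflag over~$x$}. In any other antiflag, the point lies on the line at infinity or the line passes through the common point of the vertical lines. By Lemma~\ref{lem:pencil}, four linear extensions reverse all of those.

The idea is as follows. For any subfield~$E$ of~$F$, we can detect $\delta\ne0$ by testing the traces $\Tr_{F/E}(\lambda\delta)$ as $\lambda$ runs through a basis of $F$ over~$E$. Any one subfield leads in this way only to a linear bound. However, a single application of Lemma~\ref{lem:stair} can use different subfields at different levels. All the fields in a tower can therefore share the same linear extensions, with each field responsible for a small fraction of the values of~$x$.

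Three ingredients have precedents. Levels will be positions of a first or last difference between two sequences, a familiar device for bounding dimension (see Spencer~\cite{Spencer}, and Higuchi, Lempp, Raghavan and Stephan~\cite[Section~2]{HLRS}). Large sets of points and lines without incidences have been built from additive structure in finite fields before, for example by Mubayi and Williford~\cite{MW}. Finally, we cover most of a set and then treat the remainder using fresh coordinates, as in the covering codes of Krivelevich, Sudakov and Vu~\cite{KSV} and the Tur\'an systems of Pikhurko~\cite{Pikhurko}.

For the next three lemmas, fix a factorization $k=sn$ with $s\ge2$, and put $m=\Omega(n)$. Let $K$ be the subfield of order~$p^s$, so that $[F:K]=n$.

\begin{lem}\label{lem:tower}
There are a basis $e_0,\dots,e_{n-1}$ of $F$ over~$K$ and fields $K\subseteq E_t\subseteq F$, for $0\le t<n$, with the following properties. Here $U_t$ is the $K$-span of $\{e_i:i<t\}$ and $w_t=[F:E_t]$.
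\begin{enumerate}
\item Each $U_t$ with $t<n$ is closed under multiplication by~$E_t$.
\item For all integers $0\le r'<r\le n$,
\[
\sum_{r'\le t<r}\frac1{w_t}\ \ge\ \frac{m(r-r')}{2n}-1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose a tower of fields $K=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_m=F$, and let $n_j=[K_j:K]$. Set $e_0=1$. Suppose that $e_0,\dots,e_{n_{j-1}-1}$ is a basis of $K_{j-1}$ over~$K$. Take a basis $\beta_0=1,\beta_1,\dots$ of $K_j$ over~$K_{j-1}$, and put
\[
e_{un_{j-1}+v}=\beta_ue_v\qquad(0\le u<n_j/n_{j-1},\quad 0\le v<n_{j-1}).
\]
This extends the given basis to a basis of~$K_j$. By induction on the stages of the construction, any block of $n_j$ consecutive basis vectors starting at a multiple of~$n_j$ is obtained from $e_0,\dots,e_{n_j-1}$ by multiplying by one element of~$F$. The $K$-span of such a block is closed under multiplication by~$K_j$. Hence so is~$U_t$ whenever $n_j\mid t$. Let $E_t=K_j$ for the largest~$j$ with $n_j\mid t$. Then (1) holds.

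For this $j$ we have $1/w_t=n_j/n$, and so
\[
\frac1{w_t}\ \ge\sum_{1\le i\le m,\ n_i\mid t}\frac{n_i-n_{i-1}}{n}.
\]
The interval $[r',r)$ contains at least $(r-r')/n_i-1$ multiples of~$n_i$, and $n_i-n_{i-1}\ge n_i/2$. Therefore
\[
\sum_{r'\le t<r}\frac1{w_t}\ \ge\ \sum_{i=1}^m\frac{n_i-n_{i-1}}{n}\Bigl(\frac{r-r'}{n_i}-1\Bigr)\ \ge\ \frac{m(r-r')}{2n}-1.\qedhere
\]
\end{proof}

\noindent
Fix $e_t$, $U_t$, $E_t$ and $w_t$ as in Lemma~\ref{lem:tower}. Note that $U_n=F$ and that each $w_t$ divides~$n$.

\begin{defn}
Identify the $\F_p$-vector space~$K$ with $\F_p^s=\F_p\times M$, where $M=\F_p^{s-1}$. Let $\tau\colon\F_p^s\to M$ be the second projection. If $x=\sum_{t<n}x_te_t$ with $x_t\in K$, we call $x_t$, regarded as a vector in~$\F_p^s$, the $t$-th \emph{digit} of~$x$.
\end{defn}

\noindent
Thus a set $X\subseteq F$ is a union of cosets of~$U_r$ exactly when membership in~$X$ depends only on the digits in positions $r,\dots,n-1$.

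The next lemma is the main step. Its point is that the number of linear extensions does not grow with the number~$r$ of levels that they serve.

\begin{lem}\label{lem:round}
Let $1\le r\le n$, and let $X\subseteq F$ be a union of cosets of~$U_r$. Let $\lambda\in F\setminus\{0\}$ and $h_0,\dots,h_{r-1}\in M$. Then at most $576\,|X|/|M|$ linear extensions suffice to reverse every affine antiflag $((x,y),[a,b])$ such that $x\in X$ and, for some $t<r$,
\begin{equation}\label{eq:goal}
\tau(x_t)=h_t\qquad\text{and}\qquad\Tr_{F/E_t}(\lambda\delta)\ne0 .
\end{equation}
\end{lem}

\begin{proof}
Write $\Tr$ for the trace from $F$ to~$\F_p$. The bilinear form $\Tr(\lambda xa)$ is nondegenerate. So there is an $\F_p$-linear bijection $a\mapsto(\hat a_0,\dots,\hat a_{n-1})$ from $F$ onto $(\F_p^s)^n$ such that
\begin{equation}\label{eq:dual}
\Tr(\lambda xa)=\sum_{i<n}x_i\cdot\hat a_i\qquad(x,a\in F),
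\end{equation}
where the dot is the standard scalar product on~$\F_p^s$.

Represent $z\in\F_p$ by an integer in $[0,p)$, and let $\|z\|$ be the distance from $z/p$ to the nearest integer. Divide $\F_p$ into at most twelve \emph{classes} according to the value of $\lfloor12z/p\rfloor$. Call a pair $(I,J)$ of classes \emph{admissible} if $0\notin I+J$. Elements $z,z'$ of the same class satisfy $\|z-z'\|<1/12$. It follows that
\begin{equation}\label{eq:adm}
\text{if $z\in I$, $z'\in J$ and $\|z+z'\|\ge1/6$, then $(I,J)$ is admissible.}
\end{equation}
Put $\omega=(\lfloor p/2\rfloor,0)\in\F_p\times M$ and
\[
Z=\Bigl\{c\in X:\sum_{i<r}\tau(c_i)=0\Bigr\}.
\]
Since membership in $X$ does not depend on the $0$-th digit, $|Z|=|X|/|M|$.

We will construct two linear extensions for each quadruple $(c,\varepsilon,I,J)$ with $c\in Z$, $\varepsilon\in\{0,1\}$ and $(I,J)$ admissible. This makes at most $2\cdot2\cdot144\,|Z|=576\,|X|/|M|$ extensions in all.

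Fix such a quadruple. Define $d\in F$ by $\hat d_i=c_i+\varepsilon\omega$ for all $i<n$. For $t<r$, let $c^{(t)}$ be obtained from~$c$ by changing only its $t$-th digit: add~$1$ to the $\F_p$-component and replace the $M$-component by~$h_t$. Put $Y_t=c^{(t)}+U_t$. If $x\in Y_t$, then $t$ is the last position at which the digits of $x$ and~$c$ differ. So the sets $Y_t$ are pairwise disjoint.

For $P=(x,y)$ and $\ell=[a,b]$, put
\[
\eta(P)=\Tr\bigl(\lambda((x-c)d-y)\bigr),\qquad\theta(\ell)=\Tr\bigl(\lambda(ca+b)\bigr).
\]
Let $A$ be the set of points $P=(x,y)$ with $x\in\bigcup_{t<r}Y_t$ and $\eta(P)\in I$. For such a point with $x\in Y_t$, set
\[
\rho(P)=t,\qquad\varphi(P)=\Tr_{F/E_t}\bigl(\lambda(y-(x-c^{(t)})d)\bigr).
\]
Let $B$ be the set of lines $\ell=[a,b]$ with $\theta(\ell)\in J$. For such a line, let $\rho(\ell)$ be the least~$t$ with $\hat a_t\ne\hat d_t$, or~$n$ if $a=d$. If $\rho(\ell)=t<r$, set
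\[
\varphi(\ell)=\Tr_{F/E_t}\bigl(\lambda(c^{(t)}a+b)\bigr),
\]
and otherwise set $\varphi(\ell)=0$.

For every $g\in F$ we have the identity
\begin{equation}\label{eq:split}
\delta=(x-g)(a-d)+\bigl((x-g)d-y\bigr)+(ga+b).
\end{equation}
Taking $g=c$ and using~\eqref{eq:dual}, we obtain, for all $P=(x,y)$ and $\ell=[a,b]$,
\begin{equation}\label{eq:trace}
\Tr(\lambda\delta)=\sum_{i<n}(x_i-c_i)\cdot(\hat a_i-\hat d_i)+\eta(P)+\theta(\ell).
\end{equation}

\begin{Claim}\label{claim:below}
If $(P,\ell)\in A\times B$ and $\rho(P)<\rho(\ell)$, then $P$ is not on~$\ell$.
\end{Claim}

\begin{proof}
We have $x_i=c_i$ for $i>\rho(P)$, and $\hat a_i=\hat d_i$ for $i\le\rho(P)$. So the sum in~\eqref{eq:trace} vanishes, and $\Tr(\lambda\delta)\in I+J$. As $(I,J)$ is admissible, $\delta\ne0$.
\end{proof}

\begin{Claim}\label{claim:equal}
If $(P,\ell)\in A\times B$ and $\rho(P)=\rho(\ell)=t$, then
\[
\varphi(\ell)-\varphi(P)=\Tr_{F/E_t}(\lambda\delta).
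\]
\end{Claim}

\begin{proof}
Since $\hat a_i=\hat d_i$ for $i<t$, equation~\eqref{eq:dual} gives $\Tr(\lambda u(a-d))=0$ for all $u\in U_t$. By Lemma~\ref{lem:tower}(1), this applies to $u=e(x-c^{(t)})$ for every $e\in E_t$. Hence the element
\[
z=\Tr_{F/E_t}\bigl(\lambda(x-c^{(t)})(a-d)\bigr)
\]
satisfies $\Tr_{E_t/\F_p}(ez)=0$ for all $e\in E_t$, and so $z=0$. Now take $g=c^{(t)}$ in~\eqref{eq:split}, multiply by~$\lambda$, and apply $\Tr_{F/E_t}$.
\end{proof}

\noindent
By these two claims, the hypothesis of Lemma~\ref{lem:stair} holds. That lemma supplies the two linear extensions belonging to our quadruple.

\begin{Claim}\label{claim:cover}
Suppose that $P=(x,y)$ and $\ell=[a,b]$ satisfy $x\in X$ and~\eqref{eq:goal} for some $t<r$. Then $(P,\ell)$ is reversed by an extension belonging to some quadruple.
\end{Claim}

\begin{proof}
Write $x_t=(\xi,h_t)$ with $\xi\in\F_p$, and let
\[
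\mu=-\sum_{i<t}\tau(\hat a_i)-\sum_{t<i<r}\tau(x_i).
\]
For each $\varepsilon\in\{0,1\}$, define an element $c$, depending on~$\varepsilon$, by its digits:
\[
c_i=\begin{cases}\hat a_i-\varepsilon\omega&\text{if }i<t,\\
(\xi-1,\mu)&\text{if }i=t,\\
x_i&\text{if }i>t.\end{cases}
\]
Then $c\in X$, because $c$ and $x$ have the same digits in positions $r,\dots,n-1$. Since $\tau(\omega)=0$, the choice of~$\mu$ gives $c\in Z$. For the objects associated with $c$ and~$\varepsilon$, we have $x\in Y_t$, and $\hat a_i=\hat d_i$ for all $i<t$.

Only the term $i=t$ of the sum in~\eqref{eq:trace} can therefore be nonzero. The $\F_p$-component of $x_t-c_t$ is~$1$, so
\[
\eta(P)+\theta(\ell)=\Tr(\lambda\delta)-(x_t-c_t)\cdot(\hat a_t-c_t)+\varepsilon\lfloor p/2\rfloor .
\]
The digit $c_t$ does not depend on~$\varepsilon$. Hence the two values of the right-hand side differ by $\lfloor p/2\rfloor$. Since $\|\lfloor p/2\rfloor\|\ge1/3$, we can choose $\varepsilon$ so that $\|\eta(P)+\theta(\ell)\|\ge1/6$.

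Let $I$ and $J$ be the classes of $\eta(P)$ and $\theta(\ell)$ for this choice. By~\eqref{eq:adm}, $(I,J)$ is admissible. For the quadruple $(c,\varepsilon,I,J)$ we have $P\in A$, $\ell\in B$, and $\rho(P)=t\le\rho(\ell)$. If $\rho(\ell)=t$, then $\varphi(P)\ne\varphi(\ell)$ by Claim~\ref{claim:equal} and~\eqref{eq:goal}. So one of the two conclusions of Lemma~\ref{lem:stair} applies to $(P,\ell)$.
\end{proof}

\noindent
Claim~\ref{claim:cover} and the count of the quadruples prove the lemma.
\end{proof}

\noindent
We next remove the trace condition from~\eqref{eq:goal} by varying~$\lambda$.

\begin{lem}\label{lem:stage}
Let $0\le r'<r\le n$, and let $X\subseteq F$ be a union of cosets of~$U_r$. Let $R\le|M|$ be a positive multiple of~$n$. Then there is a union $X'\subseteq X$ of cosets of~$U_{r'}$ with
\[
|X'|\le|X|\exp\Bigl(-\frac{R}{|M|}\sum_{r'\le t<r}\frac1{w_t}\Bigr)
\]
such that at most $576\,R\,|X|/|M|$ linear extensions suffice to reverse all affine antiflags over elements of $X\setminus X'$.
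\end{lem}

\begin{proof}
Let $\gamma$ generate the multiplicative group of~$F$, and list the elements of $M$ without repetition as $\mu_0,\mu_1,\dots$. For each $j$ with $0\le j<R$, apply Lemma~\ref{lem:round} with
\[
\lambda=\gamma^j\qquad\text{and}\qquad h_t=\mu_{\lfloor j/w_t\rfloor}\quad(t<r).
\]
This produces at most $576\,R\,|X|/|M|$ linear extensions. Put $M_t=\{\mu_i:i<R/w_t\}$, noting that $w_t$ divides~$R$, and let
\[
X'=\{x\in X:\tau(x_t)\notin M_t\text{ whenever }r'\le t<r\}.
\]
This is a union of cosets of~$U_{r'}$. The first $r$ digits of a uniformly random element of~$X$ are independent and uniformly distributed. Hence
\[
|X'|=|X|\prod_{r'\le t<r}\Bigl(1-\frac{R}{w_t|M|}\Bigr),
\]
which gives the stated bound.

Consider an affine antiflag over some $x\in X\setminus X'$. Choose $t\in[r',r)$ and $i<R/w_t$ with $\tau(x_t)=\mu_i$. The $w_t$ integers $j$ with $\lfloor j/w_t\rfloor=i$ are consecutive and less than~$R$. Since $F=E_t(\gamma)$, the corresponding powers~$\gamma^j$ form a basis of $F$ over~$E_t$. As $\delta\ne0$, one of them satisfies $\Tr_{F/E_t}(\gamma^j\delta)\ne0$. For this~$j$, condition~\eqref{eq:goal} holds, so the antiflag is reversed.
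\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lfloor\Omega(k)/2\rfloor$. If $m<2^{12}$, then $\Omega(k)+1\le2^{13}$, and the theorem follows from Proposition~\ref{prop:linear}. So assume $m\ge2^{12}$.

Let $n$ be the product of the $m$ smallest prime factors of~$k$, counted with multiplicity, and let $s=k/n$. Then $\Omega(n)=m$ and $s\ge n\ge2^m$. We use the preceding lemmas for this factorization. Observe that
\begin{equation}\label{eq:room}
|M|=p^{s-1}\ge2^{n-1}\ge n^2\ge mn .
\end{equation}
Let $S$ be the least integer with $4^S\ge m$. Then $2^S<2\sqrt m$, and hence
\begin{equation}\label{eq:S}
2^{S+5}\le m .
\end{equation}

For $0\le\sigma\le S$, put $r_\sigma=\lfloor n/2^\sigma\rfloor$. For $1\le\sigma\le S$, we have $r_{\sigma-1}-r_\sigma\ge r_\sigma\ge n/2^{\sigma+1}$. So Lemma~\ref{lem:tower}(2) and~\eqref{eq:S} give
\begin{equation}\label{eq:weight}
\sum_{r_\sigma\le t<r_{\sigma-1}}\frac1{w_t}\ \ge\ \frac{m}{2^{\sigma+2}}-1\ \ge\ \frac{m}{2^{\sigma+3}} .
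\end{equation}
Let $R_\sigma$ be the least multiple of~$n$ which is at least $2^{\sigma+4}|M|/m$. By~\eqref{eq:room} and~\eqref{eq:S},
\begin{equation}\label{eq:R}
\frac{2^{\sigma+4}}{m}\le\frac{R_\sigma}{|M|}\le\frac{2^{\sigma+5}}{m}\le1 .
\end{equation}

We define sets $F=X_0\supseteq X_1\supseteq\dots\supseteq X_S$, where $X_\sigma$ is a union of cosets of~$U_{r_\sigma}$. Given $X_{\sigma-1}$, apply Lemma~\ref{lem:stage} to it with $r=r_{\sigma-1}$, $r'=r_\sigma$ and $R=R_\sigma$, and let $X_\sigma$ be the resulting set. By~\eqref{eq:weight} and~\eqref{eq:R}, $|X_\sigma|\le\exp(-2)\,|X_{\sigma-1}|$. Thus $|X_\sigma|\le4^{-\sigma}q$ for all~$\sigma$. The number of linear extensions used in these $S$ steps is at most
\[
\sum_{\sigma=1}^S576\cdot\frac{2^{\sigma+5}}{m}\cdot4^{1-\sigma}q\ \le\ 73728\,\frac qm ,
\]
and they reverse all affine antiflags over elements of $F\setminus X_S$.

For each of the at most $q/m$ elements $x\in X_S$, Lemma~\ref{lem:pencil}, applied to a vertical line, gives two extensions reversing all affine antiflags over~$x$. Four more extensions reverse the antiflags which are not affine. By Lemma~\ref{lem:anti},
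\[
\dim(\PG(2,q))\le73728\,\frac qm+\frac{2q}m+4\le73734\,\frac qm .
\]
Since $\Omega(k)+1\le3m$ and $3\cdot73734<2^{18}$, the theorem follows.
\end{proof}

\noindent
As $\Omega(k)$ is unbounded, Question~\ref{ques:main} has a negative answer in every characteristic.

\begin{cor}
For every prime~$p$ and every $c>0$, there are infinitely many powers $q$ of~$p$ with $\dim(\PG(2,q))<cq$.
\end{cor}

\section{The fractional dimension of Desarguesian planes}\label{sec:frac}

\noindent
For fractional dimension we can save the whole logarithm, and no subfields are needed.

\begin{thm}\label{thm:frac}
For every prime power~$q$,
\[
\frac{q}{5\ln q}\le\dim^*(\PG(2,q))\le\frac{84\,q}{\ln q}.
\]
\end{thm}

\noindent
The lower bound comes from a known counting argument (compare~\cite{FK,HMT}), and only the upper bound is new. We use the following standard eigenvalue estimate.

\begin{thm}[Haemers~\cite{Haemers}; see also Example~1 in~\cite{BHPT}]\label{thm:haemers}
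Let $A$ be a set of points and $B$ a set of lines in a projective plane of order~$q$. If no point of~$A$ lies on a line of~$B$, then $|A|\,|B|\le q^3$.
\end{thm}

\noindent
Let $N=q^2+q+1$. A plane of order~$q$ has $N$ points and $Nq^2$ antiflags.

\begin{lem}\label{lem:few}
A linear extension of a projective plane of order~$q$ reverses at most $5q^3\ln q$ antiflags.
\end{lem}

\begin{proof}
A line placed below the $i$-th highest point contains none of the $i$ highest points. By Theorem~\ref{thm:haemers}, there are at most $q^3/i$ such lines. Summing over $i\le N\le q^3$ gives at most $q^3(1+3\ln q)\le5q^3\ln q$ reversed antiflags.
\end{proof}

\begin{lem}\label{lem:many}
Some linear extension of $\PG(2,q)$ reverses at least $\frac1{48}q^3\ln q$ antiflags.
\end{lem}

\begin{proof}
Let $q=p^k$, and let $F$ and $\Tr$ be as before. In this proof, $x_0,\dots,x_{k-1}$ are the coordinates of~$x$ in a fixed basis of $F$ over~$\F_p$, and $\hat a_0,\dots,\hat a_{k-1}$ are the coordinates of~$a$ in the trace-dual basis. Regard all coordinates as integers in $[0,p)$, so that $\Tr(xa)$ is the residue of $\sum_tx_t\hat a_t$ modulo~$p$. Put
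\[
\alpha(x)=\sum_{t<k}x_tp^t,\qquad\beta(a)=1+\sum_{t<k}\hat a_tp^{k-1-t}.
\]
These maps are bijections from $F$ onto $\{0,\dots,q-1\}$ and $\{1,\dots,q\}$, respectively. Expanding the product shows that $p^{k-1}\sum_tx_t\hat a_t\le\alpha(x)(\beta(a)-1)$. Hence
\begin{equation}\label{eq:small}
\alpha(x)\beta(a)\le q/4\quad\Longrightarrow\quad0\le\sum_{t<k}x_t\hat a_t<p/4 .
\end{equation}

Let $A$ be the set of points $(x,y)$ for which $\Tr(-y)$ is represented by an integer in $[0,p/4)$. Let $B$ be the set of lines $[a,b]$ for which $\Tr(b)$ is represented by an integer in $(0,p/2]$. At least $q/4$ values of~$y$ and at least $q/3$ values of~$b$ are allowed. Give $(x,y)$ the level $\alpha(x)$, give $[a,b]$ the level $q/(4\beta(a))$, and let the label be constant.

If $(P,\ell)\in A\times B$ and $\rho(P)\le\rho(\ell)$, then by~\eqref{eq:small}, $\Tr(ax+b-y)$ is represented by an integer strictly between $0$ and~$p$. So $P$ is not on~$\ell$. Lemma~\ref{lem:stair} now gives a linear extension reversing every $(P,\ell)\in A\times B$ with $\rho(P)<\rho(\ell)$. When $\beta(a)=j$, at least $q/(4j)$ elements~$x$ satisfy $\alpha(x)<q/(4j)$. So the number of reversed antiflags is at least
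\[
\frac q4\cdot\frac q3\cdot\sum_{j=1}^q\frac q{4j}\ \ge\ \frac{q^3\ln q}{48}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By Lemma~\ref{lem:few}, a weighting which reverses every antiflag with weight at least~$1$ has total weight at least $Nq^2/(5q^3\ln q)\ge q/(5\ln q)$.

For the upper bound, apply a uniformly random element of $\PGL(3,q)$ to the linear extension from Lemma~\ref{lem:many}. This group is transitive on antiflags. So each antiflag is reversed with probability at least
\[
\frac{q^3\ln q}{48Nq^2}\ge\frac{\ln q}{84\,q},
\]
where we used $N\le7q^2/4$. Multiply this probability distribution by $84q/\ln q$ and apply Lemma~\ref{lem:anti}.
\end{proof}

\noindent
Thus no argument which only weights the antiflags and bounds the weight reversed by a single extension can improve the F\"uredi--Kahn bound for $\PG(2,q)$ by more than a constant factor. Two questions remain.

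\begin{ques}
\begin{enumerate}
\item Is $\dim(\PG(2,p))=o(p)$ as $p$ tends to infinity through the primes?
\item Is there an infinite family of projective planes whose dimension is $O(q/\log q)$, where $q$ is the order?
\end{enumerate}
\end{ques}

\section{Some examples}\label{sec:ex}

\begin{example}\label{ex:two}
Let $q=2^{2^j}$. Here $\Omega(k)=j$, so Theorem~\ref{thm:main} gives
\[
\dim(\PG(2,q))\le\frac{2^{18}\,q}{1+\log_2\log_2q}.
\]
This is the largest saving that the theorem can give, since always $\Omega(k)\le\log_2\log_2q$. Adjoining a least and a greatest element does not change the dimension, so the same bound holds for the lattice of subspaces of~$\F_q^3$.
\end{example}

\begin{example}
Fix a prime~$p$. By the theorem of Hardy and Ramanujan~\cite{HR}, the integers~$k$ with $\Omega(k)\ge\frac12\ln\ln k$ have natural density~$1$. For these~$k$, the plane $\PG(2,p^k)$ has dimension $O(p^k/\log\log k)$. So in each characteristic, the dimension is sublinear along a set of exponents of density~$1$.
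\end{example}

\begin{example}
The \emph{boxicity} of a graph is the least~$d$ such that the graph is the intersection graph of a family of axis-parallel boxes in~$\mathbb R^d$. Adiga, Bhowmick and Chandran~\cite{ABC} proved that the boxicity of a bipartite graph is at most the dimension of the corresponding partial order of height two. Hence the bound of Theorem~\ref{thm:main} also holds for the boxicity of the incidence graph of $\PG(2,q)$. For $q$ as in Example~\ref{ex:two}, this $(q+1)$-regular graph has boxicity $O(q/\log\log q)$.
\end{example}

\end{document}
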